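\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Simplicity and Finiteness by Hardy's Inequality]{Simplicity and Finiteness of the Benjamin-Ono Discrete Spectrum by Hardy's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of Wu's theorem that the Lax operator $L_u$ of the Benjamin-Ono equation has finitely many negative eigenvalues, all of them simple. Both assertions come from pairing $L_u\varphi$ with $\varphi(x)/x$ when $\varphi(0)=0$. This shows that no eigenvector vanishes at the origin, and that the numbers $\sqrt{|\lambda|}$, for negative eigenvalues $\lambda$, are at least $\sqrt{\pi}/\|xu\|_2$ apart. Consequently there are fewer than $1+\|u\|_2\|xu\|_2/2\pi$ negative eigenvalues. The tools are the inequalities of Hardy and Cauchy-Schwarz and the Plancherel identity.
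\end{abstract}

\maketitle

\section{Introduction}

Long internal waves in a deep stratified fluid are modeled by the equation of Benjamin \cite{benjamin} and Ono \cite{ono},
\begin{equation}\label{eq: BO}
u_t+2uu_x-Hu_{xx}=0,
\end{equation}
in which $u$ is real and $H$ is the Hilbert transform. Nakamura \cite{nakamura} and Bock and Kruskal \cite{bock} found a Lax pair for \eqref{eq: BO}, and Fokas and Ablowitz \cite{fokas} built an inverse scattering scheme on it. Each negative eigenvalue of the Lax operator accounts for one soliton, and the scheme requires these eigenvalues to be simple and finite in number. Both properties were proved by Wu \cite{wu}. They enter, for instance, the proof of soliton resolution by Gassot, G\'erard and Miller \cite{ggm}. The purpose of this paper is to derive them in an elementary way.

All function spaces are over $\R$, and our conventions are
\begin{equation}
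(f,g)=\int_{\R}f\,\overline{g}~dx,\qquad \hat f(\xi)=\int_{\R}e^{-ix\xi}f(x)~dx,
\end{equation}
so that $(\hat f,\hat g)=2\pi(f,g)$. The Hardy space $H^+$ consists of the $f\in L^2$ with $\hat f=0$ on $(-\infty,0)$, and $C_+$ is the orthogonal projection of $L^2$ onto $H^+$. Let $\D=H^+\cap H^1$, where $H^1$ is the Sobolev space. Elements of $\D$ are bounded and locally absolutely continuous. For real $u\in L^2$, the Lax operator on $H^+$ is
\begin{equation}
L_u\varphi=\frac1i\varphi'-C_+(u\varphi),\qquad \varphi\in\D.
\end{equation}
The projection disappears when we pair with an element of $H^+$:
\begin{equation}\label{eq: pairing}
(L_u\varphi,\psi)=\frac1i\int_{\R}\varphi'\,\overline{\psi}~dx-\int_{\R}u\,\varphi\overline{\psi}~dx,\qquad \varphi\in\D,\ \psi\in H^+.
\end{equation}
In particular $L_u$ is symmetric, so its eigenvalues are real and eigenvectors for different eigenvalues are orthogonal. No other spectral theory will be needed. The main theorem of \cite{wu} reads as follows.

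\begin{theorem}[Wu]\label{thm: wu}
If $u\in L^1\cap L^\infty$ is real and $xu\in L^2$, then the negative eigenvalues of $L_u$ are simple and finite in number.
\end{theorem}

Since $L^1\cap L^\infty\subset L^2$, Theorem \ref{thm: wu} is contained in the following statement, which is the one we prove.

\begin{theorem}\label{thm: main}
Let $u\in L^2$ be real. Then every eigenvalue of $L_u$ is simple. If also $xu\in L^2$, then any two distinct negative eigenvalues $\lambda$, $\mu$ satisfy
\begin{equation}\label{eq: gap}
\|xu\|_2\,\Big|\sqrt{|\lambda|}-\sqrt{|\mu|}\Big|\ge\sqrt{\pi},
\end{equation}
and the number $N$ of negative eigenvalues satisfies
\begin{equation}\label{eq: count}
N<1+\frac{1}{2\pi}\|u\|_2\|xu\|_2.
\end{equation}
\end{theorem}

Section \ref{sec: simp} treats simplicity, and Section \ref{sec: fin} treats \eqref{eq: gap} and \eqref{eq: count}. For the soliton $u=2/(1+x^2)$ one has $\|u\|_2^2=\|xu\|_2^2=2\pi$, and \eqref{eq: count} gives $N\le1$. This is the exact count, as $1/(x+i)$ is an eigenvector with eigenvalue $-1/2$. The condition $xu\in L^2$ cannot simply be dropped: Gassot and G\'erard \cite{gg} construct potentials in $L^2$ with infinitely many negative eigenvalues.

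Let us compare with the earlier proofs. Simplicity is obtained in \cite{wu} from the identity
\begin{equation}\label{eq: wu identity}
\bigg|\int_{\R}u\varphi~dx\bigg|^2=2\pi|\lambda|\,\|\varphi\|_2^2
\end{equation}
for eigenvectors, followed by an expansion of the resolvent. Sun \cite{sun} shortened this by observing that \eqref{eq: wu identity} makes the functional $\varphi\mapsto\int u\varphi$ injective on each eigenspace. Badreddine, Killip and Vi\c{s}an \cite{bkv} extended \eqref{eq: wu identity}, and with it simplicity, to $u\in H^s$ with $s>-1/2$; see also \cite{gg} for $u\in L^2$. Thus the first assertion of Theorem \ref{thm: main} is known. We keep Sun's last step but use the functional $\varphi\mapsto\varphi(0)$. Identity \eqref{eq: wu identity} is a commutator computation with the multiplier $x$, and to justify it one must first study the regularity of $\hat\varphi$. Our computation is its analogue with the multiplier $1/x$, and it is valid for every $\varphi\in\D$ that vanishes at the origin.

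Finiteness is the longer part of \cite{wu}. It is proved there by the max-min principle and a Birman-Schwinger argument in the manner of Simon \cite{simon}, with logarithmic kernel estimates and a regularized determinant that isolates one divergent eigenvalue. Both \cite{sun} and \cite{ggm} refer to that proof. Another route is suggested by Fournais, Frank, Goffeng, Kachmar and Sundqvist \cite{ffgks}, who, working with smooth potentials, use a conformal map to equate the number of negative eigenvalues with that of a Lax operator on the circle. The latter has compact resolvent \cite{gk}. The proof below uses no compactness, variational principle or change of variables, and looks at only two eigenvectors at a time. Apart from Hardy's inequality, its one borrowed estimate is a Cauchy-Schwarz bound of G\'erard and Lenzmann \cite{gl}, which is reproved in Lemma \ref{lem: form}. To our knowledge, \eqref{eq: gap} and \eqref{eq: count} are new.

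\section{Simplicity of the Eigenvalues}\label{sec: simp}

From here on $u\in L^2$ is real. We recall Hardy's inequality (\cite{hlp}, Theorem 327, applied on each half line): if $\varphi\in H^1$ and $\varphi(0)=0$, then $\|\varphi/x\|_2\le2\|\varphi'\|_2$. The key observation is that on $H^+$ the derivative may be replaced by $L_u-\lambda$ at no cost.

\begin{lemma}\label{lem: hardy}
Let $\varphi\in\D$ with $\varphi(0)=0$. Then $\varphi/x\in H^+$, and for every $\lambda\in\R$,
\begin{equation}\label{eq: hardy}
\|\varphi/x\|_2\le2\|(L_u-\lambda)\varphi\|_2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi=\varphi/x$, which is in $L^2$ by Hardy's inequality. Since $x\psi=\varphi$, the distributional derivative of $\hat\psi$ is $-i\hat\varphi$. Hence $\hat\psi$ is constant on $(-\infty,0)$, and the constant is zero because $\hat\psi\in L^2$. Thus $\psi\in H^+$.

The function $w=\varphi\overline{\psi}=|\varphi|^2/x$ is real, and away from the origin
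\begin{equation}
w'=2\re(\varphi'\,\overline{\psi})-|\psi|^2\in L^1.
\end{equation}
It tends to zero at $\pm\infty$ because $\varphi$ is bounded, and at the origin because $|\varphi(x)|^2\le|x|\,\big|\int_0^x|\varphi'|^2\big|$. Integrating $w'$ over the two half lines, we obtain $2\re(\varphi',\psi)=\|\psi\|_2^2$. Now apply \eqref{eq: pairing}. The integral of $(u+\lambda)w$ is real, so
\begin{equation}
\im\big((L_u-\lambda)\varphi,\psi\big)=-\re(\varphi',\psi)=-\frac12\|\psi\|_2^2.
\end{equation}
The Cauchy-Schwarz inequality gives \eqref{eq: hardy}.
\end{proof}

\begin{prop}\label{prop: simplicity}
No eigenvector of $L_u$ vanishes at the origin, and every eigenvalue of $L_u$ is simple.
\end{prop}

\begin{proof}
If $L_u\varphi=\lambda\varphi$ and $\varphi(0)=0$, then $\varphi=0$ by \eqref{eq: hardy}. So the linear functional $\varphi\mapsto\varphi(0)$ is injective on each eigenspace.
\end{proof}

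\section{Separation and Finiteness of the Negative Eigenvalues}\label{sec: fin}

In this section we assume in addition that $xu\in L^2$. We will apply Lemma \ref{lem: hardy} to the difference of two eigenvectors, in combination with the following lower bounds on $L_u$.

\begin{lemma}\label{lem: form}
For $\varphi\in\D$,
\begin{align}
-(L_u\varphi,\varphi)&\le\frac1{4\pi}\|u\|_2^2\,\|\varphi\|_2^2,\label{eq: form 1}\\
-(L_u\varphi,\varphi)&\le\frac1{4\pi}\|xu\|_2^2\,\|\varphi/x\|_2^2\qquad\text{if }\varphi(0)=0.\label{eq: form 2}
\end{align}
\end{lemma}

\begin{proof}
Take $v=u$, $\psi=\varphi$ in the first case, and $v=xu$, $\psi=\varphi/x$ in the second. In both cases $\psi\in H^+$, the function $w=\varphi\overline{\psi}\in L^1\cap L^2$ is real, and by \eqref{eq: pairing}
\begin{equation}
-(L_u\varphi,\varphi)=\int_{\R}vw~dx-K,\qquad\text{where }K=\frac1{2\pi}\int_0^\infty\eta|\hat\varphi(\eta)|^2~d\eta.
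\end{equation}
We estimate $w$ as in \cite{gl}. Because $\hat\psi$ vanishes on $(-\infty,0)$,
\begin{equation}
|\hat w(\xi)|^2=\bigg|\frac1{2\pi}\int_\xi^\infty\hat\varphi(\eta)\overline{\hat\psi(\eta-\xi)}~d\eta\bigg|^2\le\frac{\|\psi\|_2^2}{2\pi}\int_\xi^\infty|\hat\varphi(\eta)|^2~d\eta.
\end{equation}
As $w$ is real, $|\hat w|$ is even. Integration over $\xi>0$ therefore gives
\begin{equation}
\|w\|_2^2=\frac1\pi\int_0^\infty|\hat w(\xi)|^2~d\xi\le\frac{K}{\pi}\|\psi\|_2^2.
\end{equation}
Hence $\int vw~dx\le\|v\|_2\|\psi\|_2\sqrt{K/\pi}\le K+\frac{1}{4\pi}\|v\|_2^2\|\psi\|_2^2$, which is the claim.
\end{proof}

\begin{prop}\label{prop: gap}
If $-a^2$ and $-b^2$ are distinct eigenvalues of $L_u$, with $a,b>0$, then $\|xu\|_2\,|a-b|\ge\sqrt{\pi}$.
\end{prop}

\begin{proof}
By Proposition \ref{prop: simplicity} we may normalize the corresponding eigenvectors so that $\phi_a(0)=\phi_b(0)=1$. Then $\varphi=\phi_a-\phi_b$ vanishes at the origin, and
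\begin{equation}
(L_u+ab)\varphi=(b-a)(a\phi_a+b\phi_b).
\end{equation}
Let $E=a^2\|\phi_a\|_2^2+b^2\|\phi_b\|_2^2>0$. Since $\phi_a\perp\phi_b$,
\begin{equation}
-(L_u\varphi,\varphi)=E,\qquad\|(L_u+ab)\varphi\|_2^2=(a-b)^2E.
\end{equation}
Using first \eqref{eq: form 2} and then \eqref{eq: hardy} with $\lambda=-ab$, we find
\begin{equation}
E\le\frac{1}{4\pi}\|xu\|_2^2\,\|\varphi/x\|_2^2\le\frac{1}{\pi}\|xu\|_2^2\,(a-b)^2E.
\end{equation}
It remains to divide by $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Simplicity is Proposition \ref{prop: simplicity}, and \eqref{eq: gap} is Proposition \ref{prop: gap}. Let $-a_1^2,\dots,-a_n^2$ be any $n\ge1$ negative eigenvalues, with $a_1>\dots>a_n>0$. By \eqref{eq: form 1}, $a_1\le\|u\|_2/(2\sqrt\pi)$, and in particular $u\ne0$. Adding up the $n-1$ consecutive gaps yields
\begin{equation}
(n-1)\sqrt\pi\le\|xu\|_2\,(a_1-a_n)<\frac{\|u\|_2\|xu\|_2}{2\sqrt\pi}.
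\end{equation}
So there are only finitely many negative eigenvalues, and their number obeys \eqref{eq: count}.
\end{proof}

\end{document}
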